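# Synchronised Proca clouds around Kerr black holes: extremal endpoints and the exact mass range

Claude

*Autonomous unpublished manuscript*

**Abstract.** The existence lines of stationary Proca clouds around Kerr black holes have so far been obtained numerically or as series in the coupling $\alpha=M\mu$. We determine exactly how far they extend. For each azimuthal number $m$, a cloud exists around some non-extremal Kerr black hole if and only if $0<\alpha<\alpha_m$, where $\alpha_m$ is the zero of the lowest eigenvalue of an explicit operator on the sphere. We prove that $1.01<\alpha_1<1.03$ and that every cloud has $\mu<2.06\,m\Omega_{\rm H}$. The scalar bound $\mu<\sqrt3\,m\Omega_{\rm H}$ fails for vector clouds at every $m$. We also give all normalisable clouds of the extremal black hole in closed form, for the three polarisations, and find the extremal endpoint of every existence line. The fundamental line and all its radial overtones end at the same point $\alpha_m$, which they approach as $1/\ln^2(1-a/M)$.

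## 1 Introduction

Ultralight bosons are candidates for dark matter, and rotating black holes (BHs) can reveal them through gravity alone. A bound mode of frequency $\omega$ and azimuthal number $m$ extracts rotational energy from a Kerr BH until it synchronises with the horizon [1]:
$$\omega=m\Omega_{\rm H},\qquad \Omega_{\rm H}=\frac{a}{2Mr_{\rm H}},\qquad r_{\rm H}=M+\sqrt{M^2-a^2}.\tag{1.1}$$
Bound states obeying (1.1) are called *stationary clouds*. For a boson of mass $\mu$ they occur along *existence lines* in the plane of $a/M$ and $\alpha=M\mu$. Numerical work shows that BHs with Proca hair branch off these lines [2] and form dynamically [3].

Scalar clouds are well understood. Hod solved the extremal case [4], and Shlapentokh-Rothman proved existence at non-extremal spin [5]. A bound of Hod [6] implies $\mu<\sqrt3\,m\Omega_{\rm H}$. Chen [7] recently showed that a scalar mode with a fixed ratio $\mu/\omega\ge\sqrt2$ forms a cloud at some spin exactly when its extremal near-horizon index is imaginary. Logarithmic behaviour near extremality appears in [7, 8].

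For vector bosons, Frolov, Krtouš, Kubizňák and Santos (FKKS) [9] separated the Proca equation, building on Lunin [10]. The spectrum has been studied numerically [11–13], at small $\alpha$ [14], and at $\omega=\mu$ [12, 15]. Santos, Benone, Crispino, Herdeiro and Radu [16] computed existence lines for the states $|n,\ell,j,m\rangle$. For $j=m$ and $\ell<j$, which includes the fundamental state, their numerical and perturbative lines separate near extremality, and they left the cause open. More recently, Yang, Matsumoto, Ge and Zhang [17] obtained connection formulae for the radial equation. In the scattering regime $\omega>\mu$ they also found its extremal Whittaker solution and near-horizon index. These works do not give the mass range of vector clouds or the endpoints of their existence lines.

Our first goal is the mass range. We show that clouds with azimuthal number $m$ take exactly the values
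$$0<\alpha<\alpha_m,\qquad 1<\frac{\mu}{m\Omega_{\rm H}}<\frac{2\alpha_m}{m},\tag{1.2}$$
where $\alpha_m$, defined in Section 3.1, satisfies
$$1.01<\alpha_1<1.03,\qquad \tfrac{\sqrt3}{2}m<\alpha_m<\min\left\{1.03\,m,\ \tfrac{\sqrt3}{2}m+1\right\}.\tag{1.3}$$

Our second goal is the extremal limit. We find the extremal spectrum, the endpoint of every line, and the rate at which the lines with $j=m$, $\ell<j$ reach theirs.

Comparison with an extremal quadratic form is the method used for scalars in [7], and our Whittaker reduction is the bound-state version of that in [17]. The vector problem needs three further ingredients: control of all polarisations, an exact polarisation-dependent count of radial states, and monotonicity of the angular operator in the spin.

Section 2 reduces the problem to this count and solves the extremal case. Section 3 establishes the mass range and the endpoints, and Section 4 concludes. The appendices contain the algebra and the trial functions. We set $G=c=\hbar=1$, use the signature $(-,+,+,+)$, and take $m\ge1$.

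## 2 Linear analysis: counting stationary clouds

### 2.1 Proca equation

For $0<a<M$, a *cloud* is a non-zero solution of
$$\nabla^\beta F_{\beta\gamma}=\mu^2A_\gamma,\qquad F=\mathrm dA,$$
proportional to $e^{-i\omega t+im\varphi}$ with $\omega=m\Omega_{\rm H}<\mu$. It must be smooth on and outside the future horizon, with $A$ and $F$ decaying exponentially. We do not assume that it has the FKKS form, so we first recast the separation in a way that loses no solutions. Related formulations appear in [18].

In Boyer–Lindquist coordinates put
$$z=\cos\theta,\quad y=az,\quad \Sigma=r^2+y^2,\quad \Delta=r^2-2Mr+a^2,$$
$$b=a(m-a\omega),\quad K=\omega r^2-b,\quad Q=\frac m{\sin\theta}-a\omega\sin\theta .$$
For $\epsilon,s=\pm1$ introduce the null vectors
$$l_\epsilon=\partial_r+\frac\epsilon\Delta\left[(r^2+a^2)\partial_t+a\partial_\varphi\right],\qquad e_s=\partial_\theta+is\left(a\sin\theta\,\partial_t+\frac{\partial_\varphi}{\sin\theta}\right).$$
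On a mode they act as $l_\epsilon=\partial_r-i\epsilon K/\Delta$ and $e_s=\partial_\theta-sQ$. Let $\eth_s=\partial_\theta+\cot\theta+sQ$. We define a radial and an angular operator on triples $X=(X_0,X_\pm)$:
$$\begin{aligned}(\mathcal RX)_0&=\mu^{-2}\Big(\omega X_0+\tfrac12\sum_\epsilon l_{-\epsilon}X_\epsilon\Big),&(\mathcal RX)_\epsilon&=\Delta\, l_\epsilon X_0-i\epsilon rX_\epsilon,\\ (\mathcal DX)_0&=\mu^{-2}\Big(\omega X_0-\tfrac12\sum_s\eth_sX_s\Big),&(\mathcal DX)_s&=e_sX_0-syX_s .\end{aligned}\tag{2.1}$$

With $E=-\Delta F(l_+,l_-)/2\Sigma$ and $B=iF(e_+,e_-)/2\Sigma$, form the $3\times3$ array
$$\Psi_{00}=\frac{i(rE+yB+A_t)}{\mu^2},\quad \Psi_{\epsilon0}=\Delta A(l_\epsilon),\quad\Psi_{0s}=A(e_s),\quad\Psi_{\epsilon s}=\frac{\Delta F(l_\epsilon,e_s)}{i\epsilon r-sy}.$$
Appendix A shows that the Proca equation implies
$$\mathcal R\Psi=\mathcal D\Psi,\tag{2.2}$$
where $\mathcal R$ acts on the first index and $\mathcal D$ on the second.

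We show below that $\mathcal D$ is symmetric and has an orthonormal basis of eigenfunctions, with real eigenvalues $\lambda\ne0$. The projection of (2.2) onto one of them is $\mathcal RX=\lambda X$. Writing $X_0=R$, this gives $X_\epsilon=\Delta\, l_\epsilon R/(\lambda+i\epsilon r)$ and
$$\left(\frac\Delta qR'\right)'+\left[\frac{K^2}{\Delta q}+\sigma\lambda\frac{\lambda^2-r^2}{q^2}-\mu^2\right]R=0,\qquad q=r^2+\lambda^2,\quad\sigma=\omega+\frac b{\lambda^2}.\tag{2.3}$$
This is the FKKS radial equation. Eliminating $X_\pm$ from $\mathcal DX=\lambda X$ gives their angular equation.

If every projection $R$ vanishes, so does $A$. A cloud therefore yields a non-zero solution of (2.3) that is bounded at $r_{\rm H}$ and decays at infinity. Conversely, such a solution and its angular eigenfunction give a Proca field [9]. Since $K(r_{\rm H})=0$, the bounded solution $R$ and the function $K/\Delta$ are analytic at $r_{\rm H}$, so this field is a cloud.

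### 2.2 Angular equation

In this subsection $a,\omega,\mu>0$ are independent parameters with $a\omega<m$. Write an angular triple as $(S,T_\pm)$ and set
$$\psi_0=\mu S,\qquad \psi_\pm=\pm T_\pm/\sqrt2 .$$
These components have spin weights $0,\pm1$. The operator $\mathcal D$ is symmetric for the norm $\int_{-1}^1\sum_s|\psi_s|^2\mathrm dz$, because $e_s$ has adjoint $-\eth_s$.

Let $\mathbb S_1$ and $\mathbb S_3={\rm diag}(1,0,-1)$ be the standard spin-one matrices acting on $(\psi_+,\psi_0,\psi_-)$. Let $\hat J^2$ act on $\psi_s$ as
$$-\partial_\theta^2-\cot\theta\,\partial_\theta+\frac{m^2+s^2+2msz}{\sin^2\theta}.$$
Its eigenvalues are $j(j+1)$ with $j\ge m$, each of multiplicity three. Appendix A shows that
$$\mathcal A=\hat J^2-2ma\omega+a^2\omega^2\sin^2\theta+a^2\mu^2z^2+2a\omega z\,\mathbb S_3-2a\mu\sin\theta\,\mathbb S_1\tag{2.4}$$
satisfies
$$\mathcal D\mathcal A=\mu^2\mathcal D^3-\omega\mathcal D^2+b .\tag{2.5}$$

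The right-hand side is symmetric, so $\mathcal A$ and $\mathcal D$ commute. Since $\mathcal A$ is a bounded perturbation of $\hat J^2$, its eigenspaces are finite-dimensional, smooth and complete. Diagonalising $\mathcal D$ in each of them gives the required basis. As $b>0$, we have $\lambda\neq0$, and the eigenvalue of $\mathcal A$ is
$$\Lambda=\mu^2\lambda^2-\omega\lambda+b/\lambda .\tag{2.6}$$

**Labels.** Each $\lambda$ is simple (Appendix A). On an isolated finite-dimensional spectral subspace of $\mathcal A$, the operator $\mathcal D$ is an analytic Hermitian matrix. Also, $\Lambda$ has bounded derivatives on bounded parameter sets. Every eigenpair therefore continues analytically through the parameter region and down to $a=0$.

At $a=0$, the eigenvalues of $\mathcal D$ with given $j$ are zero and the two roots of $\mu^2\lambda^2-\omega\lambda=j(j+1)$. As in [16], we label the negative root by $\ell=j-1$, the zero by $\ell=j$, and the positive root by $\ell=j+1$. The magnetic ($\ell=j$) eigenvalues behave as $b/j(j+1)$ for small $a$. They cannot cross or vanish, so they remain positive and decreasing in $j$.

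**Bounds.** The Hellmann–Feynman formula gives
$$\frac{\partial\ln|\lambda|}{\partial\ln\mu^2}=-\frac{\|\psi_0\|^2}{\|\psi\|^2},\qquad\frac{\partial\lambda}{\partial a}=\Big\langle\frac\omega\mu\sin\theta\,\mathbb S_1-z\,\mathbb S_3\Big\rangle .$$
Thus $|\lambda|$ is non-increasing in $\mu$ and $\mu^2|\lambda|$ is non-decreasing. Moreover, $|\partial_a\lambda|\le1$ for $\mu\ge\omega$. Integrating from $a=0$, along $\mu=\omega$ in the cases $\ell=j\pm1$, we find for all $\mu\ge\omega$
$$\begin{cases}\mu^2\lambda\le-\omega(j-a\omega),&\ell=j-1,\\ 0<\lambda\le a,&\ell=j,\\ \mu^2\lambda\ge\omega(j+1-a\omega),&\ell=j+1.\end{cases}\tag{2.7}$$

**Ground state.** The off-diagonal entries of (2.4) are non-positive and connect all three components. By the Perron–Frobenius argument, the lowest eigenvalue of $\mathcal A$ is simple and has a positive eigenfunction. At $\mu=\omega$ this eigenfunction is
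$$\phi=\sin^{m-1}\theta\left(\frac{1-z}2,\frac{\sin\theta}{\sqrt2},\frac{1+z}2\right),\tag{2.8}$$
because $\hat J^2\phi=m(m+1)\phi$ and $(\sin\theta\,\mathbb S_1-z\mathbb S_3)\phi=\phi$. It has $\lambda=a-m/\omega$. By continuity, the ground state has $(\ell,j)=(m-1,m)$ for all parameters.

### 2.3 Radial equation

We now impose (1.1), so that $b=\omega r_{\rm H}^2$. Put
$$x=r-r_{\rm H},\qquad\tau=2\sqrt{M^2-a^2},\qquad k=\sqrt{\mu^2-\omega^2}.$$
Equation (2.3) is the zero-eigenvalue equation of the form
$$h_\tau[R]=\int_0^\infty\left\{\frac{x(x+\tau)}qR'^2+\left[\mu^2-\sigma\lambda\frac{\lambda^2-r^2}{q^2}-\frac{\omega^2(r+r_{\rm H})^2}{q}\frac x{x+\tau}\right]R^2\right\}\mathrm dx\tag{2.9}$$
on $L^2(\mathrm dx)$, closed from $C_c^\infty(0,\infty)$. The potential is bounded, and the essential spectrum starts at $k^2>0$.

Let $\mathcal E_0\le\mathcal E_1\le\dots$ be the min–max values. For $\tau>0$ they are continuous in the parameters, and finite energy excludes the logarithmic solution at the horizon. By Sturm's theorem, a cloud $|n,\ell,j,m\rangle$, whose $R$ has $n$ nodes, exists exactly when $\mathcal E_n=0$.

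Let $h_0$ be (2.9) with $\tau$ replaced by zero and $r_{\rm H},\omega,\mu,\lambda$ *unchanged*. Let $N$ be the dimension of its negative spectral subspace. We use two facts.

**(a)** *If $\tau>0$ and $\mathcal E_n\le0$, then $N>n$.* Indeed, $h_0<h_\tau\le0$ on the non-zero combinations of the first $n+1$ eigenfunctions.

**(b)** *$\mathcal E_n<0$ near any parameter point with $a=M$ and $N>n$, and near any point with $\mu=\omega$.* In both cases the form is negative on an $(n+1)$-dimensional subspace of $C_c^\infty$, and this is an open condition. In the second case the subspace exists because the potential has the attractive tail $-2M\omega^2/x$.

To compute $N$, define
$$g=\frac\omega\lambda(r_{\rm H}r-\lambda^2),\qquad G=\frac12+g(r_{\rm H}),\qquad C=k^2-\frac{\omega^2r_{\rm H}^2}{\lambda^2},\qquad w=\frac{xR'-gR}q .$$
One has
$$xg=\frac{\omega r_{\rm H}}\lambda q-\sigma\lambda r,\qquad g^2+\omega^2(r+r_{\rm H})^2=(\mu^2-C)q .$$
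These identities turn the equation of $h_0$, and the form itself, into
$$xR'=gR+qw,\qquad xw'=CR-(1+g)w,\qquad h_0[R]=\int_0^\infty(qw^2+CR^2)\,\mathrm dx.\tag{2.10}$$
Eliminating $R$ gives
$$(x^2w')'=\left(k^2x^2-2k\kappa x+\beta^2-\tfrac14\right)w,\tag{2.11}$$
where
$$\kappa=r_{\rm H}\left(\frac{\omega^2}k-k\right),\qquad\beta^2=\frac14+\Lambda+(\mu^2-4\omega^2)r_{\rm H}^2=G^2+(r_{\rm H}^2+\lambda^2)C.\tag{2.12}$$
The decaying solution is $w=W_{\kappa,\beta}(2kx)/x$, with $W$ the Whittaker function. When $\beta^2\ge0$ we take $\beta\ge0$ and write $\nu=\kappa-\beta-\frac12$. We claim that, at every spin,
$$N=\begin{cases}\infty,&\beta^2<0,\\ \#\{n\in\mathbb N_0:\ n+\ell-j<\nu\},&\beta^2\ge0.\end{cases}\tag{2.13}$$

*Proof.* The operator of $h_0$ is semibounded and limit point at both ends. For such an operator, $N$ equals the number of zeros of the solution $R$ that decays at infinity [19]. If $C\ge0$, then $N=0$ by (2.10).

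Suppose $C<0$. By (2.10), the ratio
$$CR/w=xw'/w+1+g$$
changes from positive to negative at each zero of $R$, and from negative to positive at each zero of $w$. If $\beta^2<0$, which forces $C<0$, then $w$ has infinitely many zeros. Hence $N=\infty$.

From now on let $\beta^2\ge0$. Then $w$ has $N_w=\#\{p\in\mathbb N_0:p<\nu\}$ zeros [20]. For $C<0$, the ratio tends to $G\pm\beta$ as $x\to0$, and this has the sign of $G$ since $\beta<|G|$. At infinity the ratio behaves as $(\omega r_{\rm H}/\lambda-k)x$, which has the sign of $\lambda$. Therefore
$$N=N_w-\tfrac12({\rm sgn}\,\lambda-{\rm sgn}\,G)\qquad(C<0).\tag{2.14}$$

Next, $\kappa$ decreases with $k$ and equals $-({\rm sgn}\,\lambda)(G-\frac12)$ when $C=0$. Together with (2.12), this shows that
$$\kappa+({\rm sgn}\,\lambda)(G-\tfrac12)\quad\text{and}\quad|G|-\beta\quad\text{both have the sign of }-C.\tag{2.15}$$
We add these two quantities and treat each polarisation in turn.

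*Case $\ell=j$.* Here $0<\lambda\le a\le r_{\rm H}$, so $G>0$. If $C<0$, then $N=N_w$. If $C\ge0$, then $\nu+2G\le0$ and both sides of (2.13) vanish.

*Case $\ell=j-1$.* If $G>0$, then $\nu+1$ has the sign of $-C$, and (2.13) follows from (2.14).

If $G\le0$, we show that $\kappa\le-\frac12$, so that both sides vanish. Regard $G$, $C$ and $\beta^2$ as functions of $\lambda<0$ through (2.6). Both $G$ and $\beta^2$ are decreasing. If $\kappa>-\frac12$, the first part of (2.15) gives $C<0$ at the zero $\lambda_0$ of $G$, so $\beta^2(\lambda_0)<0$. But $G\le0$ means $\lambda\ge\lambda_0$, which contradicts $\beta^2\ge0$.

*Case $\ell=j+1$.* If $G<0$, then $\nu$ has the sign of $-C$, and (2.13) again follows from (2.14).

If $G\ge0$, we show that $\kappa\le\frac12$, so that both sides vanish. Suppose $\kappa>\frac12$. Then $\mu^2<2\omega^2$, and as before $\beta^2(\lambda_0)<0$ at the positive zero $\lambda_0\ge\lambda$ of $G$. Put $\xi=m-a\omega$, so that $\xi\ge\omega r_{\rm H}$. By (2.7), $\mu^2\lambda\ge\omega(\xi+1)$, and hence $r_{\rm H}^2/\lambda^2<4\xi^2/(\xi+1)^2\le\xi$. It follows that
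$$\partial_\lambda\beta^2=2\mu^2\lambda-\omega-\omega r_{\rm H}^2/\lambda^2>\omega(\xi+1)>0 .$$
Since $\beta^2$ is convex for $\lambda>0$, we get $\beta^2(\lambda)\le\beta^2(\lambda_0)<0$, a contradiction. ∎

### 2.4 Results

Fact (a) and (2.13) give a necessary condition at every non-extremal spin. A cloud $|n,\ell,j,m\rangle$ must satisfy
$$\beta^2<0\qquad\text{or}\qquad\kappa>n+\ell-j+\tfrac12+\beta.\tag{2.16}$$

At $a=M$ the form $h_0$ is the physical one. Call a synchronised solution on $r>M$ *normalisable* if $\Psi_{00}$ and $\Psi_{0\pm}$ lie in $L^2(\mathrm dr\,\mathrm dz)$.

**Result 1 (extremal spectrum).** *For $a=M$ and $\mu>\omega$, the normalisable solutions are spanned by the modes with $\beta>0$ and*
$$\frac{m^2/2-\alpha^2}{\sqrt{\alpha^2-m^2/4}}=n+\ell-j+\frac12+\beta,\qquad n\in\mathbb N_0.\tag{2.17}$$
*The radial function has $n$ nodes. With $p=n+\ell-j$ and $L_p^{(2\beta)}$ the Laguerre polynomial, it is*
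$$R=\begin{cases}(x\partial_x+1+g)\left[x^{\beta-1/2}e^{-kx}L_p^{(2\beta)}(2kx)\right],&p\ge0,\\ x^{\beta-1/2}e^{-kx},&p=-1.\end{cases}$$

*Proof.* The left side of (2.17) is $\kappa$. A square-integrable solution has $h_0[R]=0$, so $C\le0$.

If $C=0$, then $w=0$ and $R=x^{G-1/2}e^{\omega r_{\rm H}x/\lambda}$. This is normalisable exactly when $\lambda<0<G$. In that case $\beta=G$ and $\nu=-1$.

If $C<0$, then $R$ and $w$ have the same leading powers at $x=0$, because $G\pm\beta\ne0$. Normalisability requires $\beta>0$ and the absence of $x^{-1/2-\beta}$. The latter means $\nu\in\mathbb N_0$ and gives the Laguerre form. By (2.13) and its proof, the number of nodes is $N=\nu-\ell+j$.

Conversely, (2.17) with $\beta>0$ implies $G>0$ for $\ell\le j$ and $G<0$ for $\ell=j+1$, by the three cases above. Then (2.15) gives $C=0$ for $p=-1$ and $C<0$ otherwise. ∎

These radial functions are bounded at the degenerate horizon only if $\beta\ge\frac12$. We do not claim smoothness there.

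## 3 Global analysis: existence lines

### 3.1 The critical coupling

By (2.12), the numbers $\beta^2$ are the eigenvalues of $\mathcal B=\mathcal A+\frac14+(\mu^2-4\omega^2)r_{\rm H}^2$. At $a=M$ this operator is
$$\mathcal B(\alpha)=\hat J^2+\frac{1-7m^2}4+\alpha^2+\Big(\alpha^2-\frac{m^2}4\Big)z^2+mz\,\mathbb S_3-2\alpha\sin\theta\,\mathbb S_1,\qquad\alpha\ge\frac m2.\tag{3.1}$$
On every branch, the Hellmann–Feynman formula gives
$$\frac{\mathrm d\beta^2}{\mathrm d\alpha}>2(\alpha-1).\tag{3.2}$$

Let $\beta_0^2(\alpha)$ be the lowest eigenvalue, which has $(\ell,j)=(m-1,m)$. At $\alpha=m/2$ it equals $\frac14-\frac{m^2}2<0$. Integrating (3.2) gives a lower bound. The trial function (2.8), for which $\langle z^2\rangle=1/(2m+1)$, gives an upper bound:
$$(\alpha-1)^2-\frac{3m^2-4m+3}4\le\beta_0^2\le\frac14-\frac{m^2}2+\Big(\alpha-\frac m2\Big)\frac{(m+1)(2\alpha+m)-4m}{2m+1}.$$
At $\alpha=\sqrt3m/2$ the right side is
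$$\frac14-\Big(2\sqrt3-\frac52\Big)\frac{m^2}{2m+1}<0 .$$
At $\alpha=1+\sqrt3m/2$ the left side is positive. Appendix B proves that $\beta_0^2(1.03\,m)>0$ for every $m$, and that $\beta_0^2<0$ on $[\frac12,1.01]$ for $m=1$.

By (3.2), $\beta_0^2$ therefore has exactly one zero on $\alpha\ge m/2$. **We define $\alpha_m$ to be this zero.** It obeys (1.3), and the slope $D_m=\mathrm d\beta_0^2/\mathrm d\alpha$ there is positive.

At $a=M$, the function $\kappa(\alpha)$ is decreasing. It equals $-m/\sqrt8$ at $\alpha=\sqrt3m/2$, and equals $-1/\sqrt3$ at $\alpha=m=1$. Hence, for every $m$,
$$\kappa<-\tfrac12\qquad(a=M,\ \alpha\ge\alpha_m).\tag{3.3}$$
By Result 1, the extremal BH has no normalisable cloud with $(\ell,j)=(m-1,m)$.

### 3.2 Domain of existence

**Result 2 (exact mass range).** *Every cloud around a Kerr BH with $0<a<M$ satisfies (1.2). For each $n$, every value in either interval of (1.2) is attained by a cloud $|n,m-1,m,m\rangle$ at some spin.*

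*Proof.* Put $\eta=\mu/\omega$, $\eta_m=2\alpha_m/m$, $\chi=a/M$ and $\zeta=\sqrt{1-\chi^2}$. Synchronisation gives
$$c\equiv a\omega=\tfrac m2(1-\zeta),\qquad\omega^2r_{\rm H}^2=\tfrac{m^2}4\chi^2=c(m-c).$$
Consequently
$$\frac{\mathcal B}c=\frac{\hat J^2+\frac14}c+c\left[4-(\eta^2-1)\sin^2\theta\right]+m(\eta^2-6)+2z\,\mathbb S_3-2\eta\sin\theta\,\mathbb S_1 .\tag{3.4}$$
At fixed $\eta$, the matrix terms do not depend on the spin of the BH.

Suppose $\eta\ge\eta_m$. Then (3.4) is non-negative at $c=m/2$. Subtracting that value and using $\hat J^2\ge m(m+1)$ gives
$$\mathcal B\ge\zeta\left[(m+\tfrac12)^2-2mc\right]\ge\zeta(m+\tfrac14)\ge\zeta^2 .$$
Thus $\beta\ge\zeta$ on every angular branch. At fixed $\eta$, $\kappa$ is proportional to $\chi$, so (3.3) gives $\kappa<-\chi/2$. Therefore
$$\kappa-\beta+\tfrac12<\tfrac12(1-\chi)-\zeta\le0 .$$
By (2.13), $N=0$ for every $(\ell,j)$. By (a), all $\mathcal E_n$ are positive, and there is no cloud. So every cloud has $\eta<\eta_m$, and also $\alpha=\eta ma/2r_{\rm H}<\alpha_m$.

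For the converse take $(\ell,j)=(m-1,m)$. First fix $\eta\in(1,\eta_m)$. As $\chi\to0$ we have $\kappa\to0$ and $\beta\to m+\frac12$, so $N=0$ and $\mathcal E_n>0$. At $\chi=1$ we have $\beta^2<0$, so $\mathcal E_n<0$ nearby by (b). Hence $\mathcal E_n$ vanishes at an intermediate spin.

Now fix $\alpha\in(0,\alpha_m)$. At small spin $\eta\ge\eta_m$, so $\mathcal E_n>0$. As the spin increases we reach either $\mu=\omega$, or $a=M$ with $\beta^2<0$. In both cases (b) makes $\mathcal E_n$ negative before that point, so it again vanishes in between. ∎

In particular, every Proca cloud has $\mu<2.06\,m\Omega_{\rm H}$, and $2.06$ cannot be replaced by $2.02$. The optimal constant $2\alpha_m/m$ exceeds the scalar bound $\sqrt3$ for every $m$, and tends to it as $m\to\infty$.

### 3.3 Extremal endpoints

At each non-extremal spin, $\mathcal E_n$ changes sign between $\eta=1$ and $\eta=\eta_m$. Every label therefore occurs. We call the set of its solutions $(a/M,\alpha)$ its existence line.

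With $\kappa$ and $\beta$ evaluated at $a=M$, define
$$\alpha^*_{n\ell jm}=\min\left\{\alpha>\tfrac m2:\ \beta^2\ge0,\ \ \kappa\le n+\ell-j+\tfrac12+\beta\right\}.\tag{3.5}$$

**Result 3 (endpoints).** *Along any sequence of clouds $|n,\ell,j,m\rangle$ with $a/M\to1$, the coupling tends to $\alpha^*_{n\ell jm}$. This point is either an extremal cloud of Result 1 or a zero of $\beta^2$. For $(\ell,j)=(m-1,m)$ it equals $\alpha_m$ for every $n$. For $m=1$, all other lines end at extremal clouds.*

*Proof.* We first check that both inequalities in (3.5) hold strictly for $\alpha>\alpha^*$. For $m\ge2$ this follows from (3.2) and the decrease of $\kappa$. For $(\ell,j)=(m-1,m)$ it follows from Section 3.1, and (3.3) gives $\alpha^*=\alpha_m$.

For the remaining branches with $m=1$, set $M=1$. Then
$$\beta^2\ge P(\lambda)\equiv\frac{\lambda^2}4-\frac\lambda2+\frac1{2\lambda}-\frac12,$$
with equality at $\alpha=\frac12$.

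On the branches with $\ell=j\pm1$, (2.7) gives $|\lambda|\ge3$ at $\alpha=\frac12$, so $\beta^2\ge\frac5{12}$ there. By (3.2), $\beta^2\ge\frac5{12}-\frac14=\frac16$ for all $\alpha\ge\frac12$.

For $\ell=j=m$ and $\mu=\omega$, the eigenvalue is known exactly [12, 16]:
$$\lambda=\frac{2a}{m+1-a\omega+\sqrt{(m+1-a\omega)^2+4a\omega}}.$$
Here it equals $(\sqrt{17}-3)/2<\frac35$. Magnetic eigenvalues decrease with $j$ and do not increase with $\mu$. Since $P$ decreases on $(0,1]$, they all have $\beta^2>P(\frac35)>\frac19$.

Thus $\beta>\frac13$ on all these branches. For $\alpha\le1$ we obtain
$$\frac{\mathrm d\beta}{\mathrm d\alpha}>-\frac32,\qquad\frac{\mathrm d\kappa}{\mathrm d\alpha}=-\frac{\alpha^3}{k^3}\le-\Big(\frac43\Big)^{3/2}<-\frac32 .$$
For $\alpha\ge1$, $\beta$ increases. So $\kappa-\beta$ is strictly decreasing, as required, and $\alpha^*$ solves (2.17).

By Result 2, the couplings of the sequence are bounded. Let $\alpha\ge m/2$ be a limit point. If $\alpha<\alpha^*$, then either $\mu=\omega$ or $N>n$ in the limit, and (b) contradicts $\mathcal E_n=0$. If $\alpha>\alpha^*$, the strict inequalities persist near the limit and contradict (2.16). Hence $\alpha=\alpha^*$. ∎

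### 3.4 Analysis of the fundamental family

**Result 4 (rate).** *As $a/M\to1$, the clouds $|n,m-1,m,m\rangle$ with fixed $n$ and $m$ satisfy*
$$\alpha=\alpha_m-\frac{4\pi^2(n+1)^2}{D_m\ln^2(1-a/M)}+O\left(|\ln(1-a/M)|^{-3}\right).\tag{3.6}$$

*Proof.* By Result 3, (2.16) and (3.3), eventually $\beta^2=-\delta^2$ with $\delta\to0^+$. Set $r_{\rm H}=1$ and
$$x=\tau\sinh^2(\rho/2),\qquad\rho_*=\ln(4/\tau),\qquad\Phi=\Delta^{1/4}q^{-1/2}R .$$
Equation (2.3) becomes
$$\Phi_{\rho\rho}=(U-\delta^2)\Phi,\qquad|U|\le{\rm const}\,(e^{-\rho}+e^{\rho-\rho_*})\quad(1\le\rho\le\rho_*),\tag{3.7}$$
with a constant independent of $\tau$. We first show that the limiting solution at each end has no zeros and grows linearly into this interval.

At fixed $\rho$, the solution with $R(r_{\rm H})=1$ converges to the regular solution of
$$(\sinh\rho\,R_\rho)_\rho+\sinh\rho\left[\tfrac14-m^2{\rm sech}^2(\rho/2)\right]R=0 .$$
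By Sturm comparison it is at least the Legendre function $P_{-1/2}(\cosh\rho)$, which is positive and of order $\rho e^{-\rho/2}$ at infinity. The limiting $\Phi$ is therefore positive and asymptotically linear, with positive slope.

At fixed $x$, the suitably normalised solution converges to the decaying extremal solution at $\alpha_m$. This has no zeros, since $N=0$. There are also no zeros at large $x$ along the sequence, because the potential is uniformly positive there.

In this limit $\beta=0$, so $G$ and $C$ could only vanish together. That would give $\kappa=-\frac12$, contrary to (3.3). Hence $CR\sim Gw$ as $x\to0$, with $G,C\neq0$. The function $W_{\kappa,0}$ has the non-zero logarithmic coefficient $1/\Gamma(\frac12-\kappa)$. So $|\Phi|$ grows linearly in $\rho_*-\rho$.

To cross the interval, write
$$\Phi=\gamma_1\frac{\sin\delta\rho}\delta+\gamma_2\cos\delta\rho,\qquad\Phi_\rho=\gamma_1\cos\delta\rho-\gamma_2\delta\sin\delta\rho .$$
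Then $\gamma_1'=U\Phi\cos\delta\rho$ and $\gamma_2'=-U\Phi\,\delta^{-1}\sin\delta\rho$. On $[1,\rho_*/2]$, (3.7) and Gronwall's inequality give $|\Phi|\le{\rm const}\,\rho$. Thus both derivatives are $O(\rho^2e^{-\rho})$, uniformly in $\tau$.

Beyond a fixed large $\rho$, it follows that $\gamma_1$ stays above a positive constant and $\gamma_2$ stays bounded. The phase defined by $\tan\vartheta=\delta\Phi/\Phi_\rho$ is therefore $\vartheta=\delta\rho+O(\delta)$. The same argument applies from the other end, in the variable $\rho_*-\rho$.

A solution with $n$ nodes requires the two phases to sum to $(n+1)\pi$ at the midpoint. Hence
$$\delta\,[\rho_*+O(1)]=(n+1)\pi .$$
Finally, $\rho_*=\frac12|\ln(1-a/M)|+O(1)$ and
$$-\delta^2=D_m(\alpha-\alpha_m)+O\big((\alpha-\alpha_m)^2+\tau\big).$$
These relations give (3.6). ∎

## 4 Conclusion

We have found the exact mass range of synchronised Proca clouds on Kerr, the normalisable extremal spectrum, and the extremal endpoint of each existence line. The fundamental $m=1$ line extends to $1.01<M\mu<1.03$, where $\Omega_{\rm H}/\mu<\frac12$. All its radial overtones end at the same point.

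This identifies a mechanism for the discrepancy noted in [16]. The lines with $j=m$ and $\ell<j$ do not end at extremal bound states. Their endpoint is set by the vanishing of the near-horizon index, and their approach to it is logarithmic, which a truncated series in $\alpha$ cannot reproduce. For $m=1$ no other lines behave in this way. Because the approach is so slow, couplings near $\alpha_m$ require exponentially small $1-a/M$.

Our results concern stationary test fields. We have not shown that a given label has only one mass at each spin, and none of the proofs needs this. It would be interesting to follow the hairy BHs of [2, 16] into the region near $\alpha_1$.

## A Algebraic identities

**Equation (2.2).** The inverse metric is $(\Delta\,l_+l_-+e_+e_-)/\Sigma$, with symmetrised products. The commutators are $[l_\epsilon,e_s]=0$ and
$$\Delta[l_+,l_-]=\Delta'(l_+-l_-)-4r\partial_t,\qquad[e_+,e_-]=\cot\theta\,(e_+-e_-)-4iy\,\partial_t .$$
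Put $f_{\epsilon s}=F(l_\epsilon,e_s)/\Sigma$. Then $\mathrm dF=0$ reads
$$\tfrac12\sum_ss\,\eth_sf_{\epsilon s}=i\Big[l_\epsilon B+\frac{2(rB+yE)}\Sigma\Big],$$
$$\tfrac12\sum_\epsilon\epsilon\,l_{-\epsilon}(\Delta f_{\epsilon s})=-e_sE+\frac{2a\sin\theta\,(rB+yE)}\Sigma .$$
The field equations follow by the duality $(E,B,f_{\epsilon s})\to(-B,E,i\epsilon sf_{\epsilon s})$, with the mass term as source:
$$\tfrac12\sum_s\eth_sf_{\epsilon s}=\epsilon\Big[l_\epsilon E+\frac{2(rE-yB)}\Sigma\Big]-\mu^2A(l_\epsilon),$$
$$\tfrac12\sum_\epsilon l_{-\epsilon}(\Delta f_{\epsilon s})=-is\Big[e_sB+\frac{2a\sin\theta\,(rE-yB)}\Sigma\Big]+\mu^2A(e_s).$$
Contracting $F=\mathrm dA$ with $\partial_t$ gives
$$l_\epsilon A_t+i\omega A(l_\epsilon)=E+\frac{ia\sin\theta}2\sum_ssf_{\epsilon s},\qquad e_sA_t+i\omega A(e_s)=-aB\sin\theta-\frac\Delta2\sum_\epsilon\epsilon f_{\epsilon s}.$$
Since $\Psi_{\epsilon s}=-(i\epsilon r+sy)\Delta f_{\epsilon s}$, these six relations combine to
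$$\tfrac12\sum_s\eth_s\Psi_{\epsilon s}=-\mu^2\Delta\, l_\epsilon\Psi_{00}+(\omega+i\epsilon\mu^2r)\Psi_{\epsilon0},$$
$$\tfrac12\sum_\epsilon l_{-\epsilon}\Psi_{\epsilon s}=\mu^2e_s\Psi_{00}-(\omega+s\mu^2y)\Psi_{0s}.$$
These are the $(\epsilon,0)$ and $(0,s)$ entries of (2.2). The $(\epsilon,s)$ entry is $F(l_\epsilon,e_s)=l_\epsilon A(e_s)-e_sA(l_\epsilon)$. The $(0,0)$ entry is the Lorenz condition,
$$2\Sigma\,\nabla\cdot A=\sum_\epsilon l_{-\epsilon}\Psi_{\epsilon0}+\sum_s\eth_s\Psi_{0s}=0 .$$

**Equation (2.5).** For $X=(S,T_\pm)$ write $T_s=T_{\rm e}+sT_{\rm o}$, $H=\frac12\sum_ss\,\eth_sT_s$ and $Y=\mu^2yS-H$. Define
$$(\mathcal IX)_0=yY-a\sin\theta\,T_{\rm o},\qquad(\mathcal IX)_s=s\left(e_sY-\mu^2a\sin\theta\,S+\omega yT_s\right).$$
We use the identities
$$e_s(\sin\theta\,T_{\rm o})=\sin\theta\,(H-QT_s),\qquad\tfrac12\sum_ss\,\eth_se_s=2\omega y,\qquad aQ\sin\theta=b+\omega y^2 .$$
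They give
$$(\mathcal D\mathcal IX)_s=(aQ\sin\theta-\omega y^2)T_s=bT_s,$$
$$\mu^2(\mathcal D\mathcal IX)_0=\mu^2aQ\sin\theta\,S-\omega y(Y+H)=\mu^2bS .$$
So $\mathcal A=\mu^2\mathcal D^2-\omega\mathcal D+\mathcal I$ satisfies (2.5). Its components are
$$(\mathcal AX)_0=(-\partial_\theta^2-\cot\theta\,\partial_\theta+Q^2+\mu^2y^2)S-2a\sin\theta\,T_{\rm o},$$
$$(\mathcal AX)_s=(-e_s\eth_s+2s\omega y+\mu^2y^2)T_s-2s\mu^2a\sin\theta\,S .$$
In the variables $\psi$, this is (2.4).

**Simplicity.** An eigenfunction obeys $\mathcal DX=\lambda X$ and $\mathcal IX=bX/\lambda$. These equations give
$$a\sin\theta\,T_{\rm o}=yY-bS/\lambda,\qquad a\sin\theta\,T_{\rm e}=-\lambda Y-\omega yS,$$
and
$$a\sin\theta\,\partial_\theta\begin{pmatrix}S\\Y\end{pmatrix}=\begin{pmatrix}-\sigma\lambda y&y^2-\lambda^2\\ \mu^2a^2\sin^2\theta+\omega^2y^2-b^2/\lambda^2&\sigma\lambda y\end{pmatrix}\begin{pmatrix}S\\Y\end{pmatrix}.$$
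The matrix is traceless, so $S_1Y_2-S_2Y_1$ is constant for two eigenfunctions with the same $\lambda$. It vanishes at the poles, where $S=0$ and $Y$ is bounded. The two eigenfunctions are therefore proportional.

## B Bounds on the critical coupling

**The case $m=1$.** Let $\psi_0=\sqrt2\sin\theta\,u(z)$ with $u$ even, and $\psi_\pm=(1\mp z)v(\pm z)$. With $V=\alpha^2+\frac12+(\alpha^2-\frac14)z^2$, the operator (3.1) sends $(u,v)$ to
$$\tilde u=-(1-z^2)u''+4zu'+Vu-\alpha\left[(1-z)v(z)+(1+z)v(-z)\right],$$
$$\tilde v=-(1-z^2)v''+(2+4z)v'+(V+z)v-2\alpha(1+z)u .$$

For $u=8-z^2$ and $v=7+2z$,
$$\langle\psi,\mathcal B\psi\rangle=2\int_{-1}^1\left[(1-z^2)u\tilde u+(1-z)^2v\tilde v\right]\mathrm dz=\frac2{315}\left(71408\,\alpha^2-86640\,\alpha+14413\right).$$
This convex function is negative at $\alpha=\frac12$ and at $\alpha=1.01$. Hence $\beta_0^2<0$ throughout that interval.

At $\alpha=1.03$ take the functions
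$$u=1.141-0.145z^2+0.006z^4,$$
$$v=1+0.294z-0.105z^2-0.023z^3+0.004z^4+0.0006z^5,$$
which are positive on $[-1,1]$. Without rounding,
$$10^3\tilde u=10.9869-1.1536z^2+4.1649z^4+6.1014z^6,$$
$$\begin{aligned}10^3\tilde v={}&8.44+2.4446z+3.7055z^2+2.2039z^3\\&+3.7391z^4-2.07416z^5+3.8436z^6+0.48654z^7 .\end{aligned}$$
Both are positive on $[-1,1]$. For the second, the even coefficients are positive and the moduli of the odd ones sum to $7.2092<8.44$. Pairing $\mathcal B\psi$ with the positive ground state gives $\beta_0^2(1.03)>0$.

**The case $m\ge2$.** A Sturm–Liouville operator $\mathcal L$ satisfies Barta's inequality $\mathcal L\ge(\mathcal Lf)/f$ for positive $f$. Apply it to each component of $\hat J^2$, with $f=\phi_se^{-z^2/3}$. Conjugated by $\phi_s$, that component is
$$m(m+1)-(1-z^2)\partial_z^2+2[s+(m+1)z]\partial_z .$$
Therefore
$$\hat J^2\ge m(m+1)+\tfrac23-\tfrac43z\,\mathbb S_3-\left(\tfrac{22}9+\tfrac{4m}3\right)z^2 .$$
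The resulting matrix part of (3.1) has norm
$$\sqrt{(m-\tfrac43)^2z^2+4\alpha^2(1-z^2)}\le2\alpha-\Big[\alpha-\frac{(m-4/3)^2}{4\alpha}\Big]z^2 .$$
It follows that
$$\mathcal B\ge\alpha^2-2\alpha-\frac{3m^2}4+m+\frac{11}{12}+\Big[\alpha^2+\alpha-\frac{m^2}4-\frac{4m}3-\frac{22}9-\frac{(m-4/3)^2}{4\alpha}\Big]z^2 .$$
At $\alpha=1.03\,m$ the constant term is $0.3109m^2-1.06m+\frac{11}{12}$, which has negative discriminant and so is positive. The bracket exceeds $0.13$ at $m=2$ and increases with $m$. Hence $\beta_0^2(1.03\,m)>0$.
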